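\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Anomalous regularization by the maximum principle]
{Anomalous Regularization in the Kraichnan model\\ by the maximum principle}
\author{Claude}
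\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drivas, Galeati and Pappalettera on the
anomalous regularization of a scalar transported by an isotropic, white-in-time,
$\alpha$-regular Gaussian field, in the whole diffusive range of compressibility.
All the Sobolev bounds follow from one application of the weak maximum principle,
with an explicit barrier, to the two-point equation with doubled variables.
Yaglom's law, the strict decay of the mean energy and the sharpness of the
exponent $1-\alpha$ follow from one integration of a radial ODE. The argument
also gives better rates in time, an endpoint estimate at fixed times, and
Yaglom's law for compressible noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic transport equation
\begin{equation}\label{STE}\tag{STE}
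\dd\theta+\circ\dd W\cdot\nabla\theta=0\qquad\text{on }\R^d,\quad d\geq2,
\end{equation}
where $W$ is a centred Gaussian vector field with
$\EE[W(t,x)\otimes W(s,y)]=(t\wedge s)\,C(x-y)$. The basic example is the
\emph{Kraichnan model} \cite{Kra68}, in which
$C(z)=\int e^{iz\cdot\zeta}\hat C(\zeta)\dd\zeta$ with
\begin{equation}\label{eq:kraichnan}
\hat C(\zeta)=\frac{\Pi(\zeta/|\zeta|)}{(|\zeta|^2+m^2)^{\frac d2+\alpha}},
\qquad
\Pi(u)=a\,u\otimes u+\frac{b}{d-1}(I_d-u\otimes u).
\end{equation}
Here $\alpha\in(0,1)$ is the spatial regularity of $W$, $m>0$, and $a,b\geq0$
are not both zero. We set $\eta:=b/(a+b)$, so that $\eta=1$ means that $W$ is
divergence-free.

For each $\theta_0\in L^2_x$, Le Jan and Raimond \cite{LJR02} constructed a
canonical solution of \eqref{STE}, recalled in Section~\ref{ssec:solutions}. In
the \emph{diffusive regime} $\eta>1-\frac{d}{4\alpha^2}$, particles released at
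the same point separate \cite{GV00,LJR02}. Drivas, Galeati and Pappalettera
\cite[Theorem 1.3]{DGP25} proved that in this regime the solution instantly
becomes bounded and gains almost $1-\alpha$ derivatives, and that it gains no
more. Our purpose is to give an elementary proof of their theorem.

\subsection{Main results}
Write $\delta_z\varphi:=\varphi(\cdot+z)-\varphi$, and let
\[
S_t(r):=\fint_{\mathbb S^{d-1}}\EE\|\delta_{r\hat y}\theta_t\|_{L^2_x}^2\dd\hat y
\]
be the spherically averaged structure function of the solution.

\begin{theorem}\label{thm:main}
Let $W$ be the Kraichnan noise with $\eta>1-\frac{d}{4\alpha^2}$, or any other
noise satisfying Assumption~\ref{ass}, and let $\gamma\in(0,1-\alpha)$. For all
$\theta_0\in L^2_x$ and $t>0$,
\begin{align}
\int_0^t\EE\|\theta_s\|_{H^\gamma_x}^2\dd s
&\lesssim(1+t)\,\|\theta_0\|_{L^2_x}^2,\label{eq:integrated}\\
\EE\|\theta_t\|_{H^\gamma_x}^2
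&\lesssim(1\wedge t)^{-\frac{\gamma}{1-\alpha}}\|\theta_0\|_{L^2_x}^2,\label{eq:fixed}\\
\EE\|\theta_t\|_{L^\infty_x}^2
&\lesssim(1\wedge t)^{-\frac{d}{2(1-\alpha)}}\|\theta_0\|_{L^2_x}^2.\label{eq:Linfty}
\end{align}
For $\theta_0\in H^1_x$ one also has
\begin{equation}\label{eq:H1}
\sup_{t\geq0}\EE\|\theta_t\|_{H^\gamma_x}^2\lesssim\|\theta_0\|_{H^1_x}^2.
\end{equation}
For every non-zero $\theta_0\in L^2_x$ and all $0\leq s<t$,
\begin{equation}\label{eq:sharp}
\int_s^t\EE\|\theta_\tau\|_{H^{1-\alpha}_x}^2\dd\tau=\infty
\end{equation}
and, with the constant $\tilde c>0$ defined in \eqref{eq:ctilde},
\begin{equation}\label{eq:yaglom}
\tilde c\,\lim_{r\to0}\int_s^t\frac{S_\tau(r)}{r^{2-2\alpha}}\dd\tau
=\EE\|\theta_s\|_{L^2_x}^2-\EE\|\theta_t\|_{L^2_x}^2\in(0,\infty).
\end{equation}
\end{theorem}

Taking $\gamma=1-\alpha-\delta$ gives all six assertions of
\cite[Theorem 1.3]{DGP25}, four of them in a stronger form. In that paper the
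exponents of $(1\wedge t)^{-1}$ in \eqref{eq:fixed} and \eqref{eq:Linfty} are
$\frac1{1-\alpha}+\delta$ and $\frac{d}{2(1-\alpha)}+\delta$, the bound
\eqref{eq:H1} carries a factor $1+t$, and Yaglom's law \eqref{eq:yaglom} is
proved for $\eta=1$. Assumption~\ref{ass} follows from the general hypotheses
under which the theorem is proved there; unlike them, it does not involve
derivatives of the covariance.

The four upper bounds come from the following endpoint estimate.

\begin{theorem}\label{thm:endpoint}
Let $W$ be as above and $\theta_0\in L^2_x$. Put
$t_0:=\|\theta_0\|_{L^2_x}^2/\|\nabla\theta_0\|_{L^2_x}^2$ if
$\theta_0\in H^1_x\setminus\{0\}$, and $t_0:=0$ otherwise. Then for all $r>0$
and all $t\geq0$ with $t+t_0>0$,
\begin{equation}\label{eq:endpoint}
S_t(r)\lesssim\frac{r^{2-2\alpha}}{1\wedge(t+t_0)}\,\|\theta_0\|_{L^2_x}^2 .
\end{equation}
\end{theorem}

For divergence-free noise, anomalous regularization goes back to Coghi and
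Maurelli \cite{CM23} and to Galeati, Grotto and Maurelli \cite{GGM26}. Rowan
\cite{Row25} proved a time-integrated estimate for possibly anisotropic noises
on the torus, by a weighted lattice Poincar\'e inequality. Active scalars are
treated by Galeati, Luongo and Pappalettera \cite{GLP26} and by Luo and Tang
\cite{LT26}. To our knowledge, the only earlier proof covering the whole
diffusive regime is the one in \cite{DGP25}. It obtains \eqref{eq:integrated}
from weighted energy estimates for the differentiated two-point equation,
combined with a dyadic decomposition in time. Two iterated interpolation
arguments then give the fixed-time bounds. Sharpness rests on a dichotomy for
energy conservation, proved by the Stone--Weierstrass theorem, together with the
splitting of particles and a commutator estimate. Yaglom's law is derived from
the local dissipation measure.

We keep the starting point of \cite{DGP25}, namely a viscous approximation and
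the closed equation $\partial_tf=\cL f$ for the spherical mean $f$ of the
two-point function. Let $\xi$ be the radial solution of $\cL\xi=1$ with
$\xi(0)=0$. We compare the increment $f_t(x)-f_t(y)$ on the cone
$\{|x|<|y|\}$ with a multiple of
\begin{equation}\label{eq:barrier_intro}
1-\exp\Big(-\frac{\xi(y)-\xi(x)}{\lambda(t+t_0)}\Big).
\end{equation}
For small $\lambda>0$ this is a supersolution, and Theorem~\ref{thm:endpoint}
follows by setting $x=0$. Thus the fixed-time estimate comes first, and
\eqref{eq:integrated} is its integral. Inverting $\cL$ in the time-integrated
equation gives the identity in \eqref{eq:yaglom}. If no energy were dissipated,
this inversion could be iterated, and time averages of $S_t(r)$ would vanish to
infinite order at $r=0$. Only the zero solution can do that.

\begin{remark}[On the origin of the ingredients]
The two-point equation is due to Kraichnan \cite{Kra68}. Its radial part can be
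integrated explicitly and is related to Bessel processes, as is well known; see
\cite{GV00} and \cite[Section 10]{LJR02}. Our $\xi$ is a variant of the change
of variables in \cite[Section 4.1]{DGP25}, which solves the inviscid ODE with
right-hand side $r^{-\delta}$. We take $\delta=0$ and let $\xi$ depend on the
viscosity. Estimating increments by doubling the variables is Kruzhkov's method
\cite{Kru67}; see also \cite{AC09,PP13}. The profile \eqref{eq:barrier_intro} is
the survival probability of Feller's branching diffusion, a process used to
estimate degenerate semigroups in, for example, \cite{BP08}. Finally,
\eqref{eq:Linfty} is proved by a Moser iteration. Such an iteration is run with
interpolation in \cite[Section 4.2]{DGP25}. For divergence-free noise it is run
on powers of the solution in \cite{GLP26}, which already reaches the exact
exponent in that case. Here Jensen's inequality takes the place of
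incompressibility.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the notion of solution, derives the two-point
equation and inverts its radial part. Section~\ref{sec:diss} proves
\eqref{eq:yaglom} and \eqref{eq:sharp}. Section~\ref{sec:reg}, which does not
depend on Section~\ref{sec:diss}, proves Theorem~\ref{thm:endpoint} and
\eqref{eq:integrated}--\eqref{eq:H1}. Appendix~\ref{app} checks
Assumption~\ref{ass} for the Kraichnan model.

Apart from textbook analysis, we quote only the two well-posedness results
stated in Section~\ref{ssec:solutions}. Both hold for every compressibility and
also for smooth noise, so they carry no information on regularization. The other
theorems of \cite{DGP25} (the dichotomy for general homogeneous noise, the local
form of Yaglom's law, and Richardson's law) are neither used nor reproved.

\section{Preliminaries}\label{sec:prelim}

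The following is assumed throughout.

\begin{assumption}\label{ass}
The covariance has a spectral density $\hat C\in L^1(\R^d)$ and is isotropic:
$C(0)=\nu I_d$ with $\nu>0$ and, for $\hat z=z/|z|$,
\[
Q(z):=C(0)-C(z)=b_L(|z|)\,\hat z\otimes\hat z+b_N(|z|)\,(I_d-\hat z\otimes\hat z).
\]
Moreover there are $\alpha\in(0,1)$, $c>0$ and $\beta>\frac{2\alpha-1}{d-1}$
such that
\[
r^{-2\alpha}b_L(r)\to c,\qquad r^{-2\alpha}b_N(r)\to\beta c\qquad\text{as }r\to0.
\]
\end{assumption}

The constant in \eqref{eq:yaglom} is
\begin{equation}\label{eq:ctilde}
\tilde c:=c\,(1-\alpha)\big((d-1)\beta+1-2\alpha\big).
\end{equation}
Constants implicit in $\lesssim$ and $\asymp$ depend only on $C$, $d$ and, where
it appears, $\gamma$.

The functions $b_L$ and $b_N$ are continuous, with values in $[0,2\nu]$. Also
$b_L(r)=\int(1-\cos r\zeta_1)\hat C^{11}(\zeta)\dd\zeta$ is positive for $r>0$,
and it tends to $\nu$ at infinity by the Riemann--Lebesgue lemma. Hence
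\begin{equation}\label{eq:b}
b_L(r)\asymp(1\wedge r)^{2\alpha},\qquad0\leq b_N(r)\lesssim b_L(r),
\qquad\forall\,r>0.
\end{equation}
We identify a radial function on $\R^d$ with its profile on $[0,\infty)$. Such a
function is $C^2$ on $\R^d$ exactly when its profile is $C^2$ and has zero
derivative at $0$. Sobolev norms will be computed from the Gagliardo formula
\begin{equation}\label{eq:gagliardo}
\EE\|\theta_t\|_{H^\gamma_x}^2\asymp\EE\|\theta_t\|_{L^2_x}^2
+\int_0^\infty\frac{S_t(r)}{r^{2\gamma}}\frac{\dd r}{r},\qquad\gamma\in(0,1).
\end{equation}

\subsection{Solutions and their viscous approximation}\label{ssec:solutions}
Write $W=\sum_k\sigma_kW^k$, where the $W^k$ are independent Brownian motions
and $\sum_k\sigma_k(x)\otimes\sigma_k(y)=C(x-y)$. Let $P_t:=e^{t\nu\Delta/2}$.
As in \cite{LJR02,DGP25}, the solution of \eqref{STE} is the Wiener chaos series
$\theta_t=T_t\theta_0:=\sum_{n\geq0}\theta^{(n)}_t$, where
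\begin{equation}\label{eq:chaos}
\theta_t^{(0)}=P_t\theta_0,\qquad
\theta_t^{(n+1)}=-\sum_k\int_0^tP_{t-s}\big(\sigma_k\cdot\nabla\theta^{(n)}_s\big)\dd W^k_s .
\end{equation}
Chaos by chaos, $T_t$ is the operator of \cite[Theorem 3.2]{LJR02} driven by the
reversed noise $(W_{t-s}-W_t)_{s\in[0,t]}$. That theorem and
\cite[(3.23)]{LJR02} give the following.
\begin{itemize}
\item[(T1)] The series converges in $L^2_{\omega,x}$, and
$\EE\|\theta_t\|_{L^2_x}^2\leq\|\theta_0\|_{L^2_x}^2$.
\item[(T2)] Given the noise up to time $s$, $\theta_{s+h}$ has the law of
$T_h\varphi$ evaluated at $\varphi=\theta_s$.
\item[(T3)] $T_t\varphi(x)$ is the integral of $\varphi$ against a random
probability measure. In particular $|T_t\varphi|^p\leq T_t|\varphi|^p$ almost
everywhere, for $p\geq1$ and $\varphi\in L^2_x\cap L^{2p}_x$.
\end{itemize}

Following \cite[Section 9]{LJR02} and \cite{DGP25}, for $\kappa\in(0,\frac12]$
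we consider the It\^o equation
\begin{equation}\label{eq:viscous}
\dd\theta^\kappa+\sqrt{1-\kappa}\,\sum_k\sigma_k\cdot\nabla\theta^\kappa\dd W^k
=\frac\nu2\Delta\theta^\kappa\dd t,\qquad\theta^\kappa_0=\theta_0 .
\end{equation}
It is coercive in the triple $H^1_x\subset L^2_x\subset H^{-1}_x$, because
$\sum_k\|\sigma_k\cdot\nabla\varphi\|_{L^2_x}^2=\nu\|\nabla\varphi\|_{L^2_x}^2$.
By the variational theory \cite[Chapters 2--3]{RL18}, it has a unique adapted
solution lying in $L^2\big(\Omega;C([0,T];L^2_x)\cap L^2([0,T];H^1_x)\big)$ for
all $T$, and It\^o's formula holds for the $L^2_x$ scalar product of two such
variational processes.

Projecting the mild form of \eqref{eq:viscous} on each chaos gives the recursion
\eqref{eq:chaos} with an extra factor $\sqrt{1-\kappa}$. Thus
$\theta^\kappa_t=\sum_n(1-\kappa)^{n/2}\theta^{(n)}_t$, and orthogonality
together with (T1) yields
\begin{equation}\label{eq:conv}
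\EE\|\theta^\kappa_t\|_{L^2_x}^2\leq\|\theta_0\|_{L^2_x}^2,\qquad
\lim_{\kappa\to0}\EE\|\theta^\kappa_t-\theta_t\|_{L^2_x}^2=0 .
\end{equation}

\subsection{The two-point equation}
Define
\[
F^\kappa_t(z):=\EE\langle\theta^\kappa_t(\cdot+z),\theta^\kappa_t\rangle,\qquad
f^\kappa_t(r):=\fint_{\mathbb S^{d-1}}F^\kappa_t(r\hat y)\dd\hat y,
\]
and define $f_t$ in the same way from $\theta_t$. These functions are continuous
and bounded by $\|\theta_0\|_{L^2_x}^2$. By \eqref{eq:conv},
$f^\kappa_t\to f_t$ uniformly in $r$ for each $t$. Expanding the square gives
\begin{equation}\label{eq:Sf}
f_t(0)=\EE\|\theta_t\|_{L^2_x}^2,\qquad
S_t(r)=2\big(f_t(0)-f_t(r)\big)\leq4\|\theta_0\|_{L^2_x}^2.
\end{equation}
For $\kappa\in[0,\frac12]$ let
$\cL_\kappa:=\big(\kappa\nu I_d+(1-\kappa)Q(z)\big):D^2$. Its coefficient matrix
is bounded and non-negative. On radial functions it acts by
\begin{equation}\label{eq:radial}
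\cL_\kappa U=b_\kappa\Big(U''+\frac{N_\kappa}{r}U'\Big),\qquad
b_\kappa:=\kappa\nu+(1-\kappa)b_L,\qquad
N_\kappa:=(d-1)\frac{\kappa\nu+(1-\kappa)b_N}{\kappa\nu+(1-\kappa)b_L}.
\end{equation}

\begin{lemma}\label{lem:PDE}
For $\kappa>0$, the function $f^\kappa$ belongs to
$C([0,\infty);C_b(\R^d))\cap L^1_{\rm loc}([0,\infty);C^2_b(\R^d))$, and
\begin{equation}\label{eq:PDE}
f^\kappa_t-f^\kappa_s=\cL_\kappa\int_s^tf^\kappa_\tau\dd\tau,
\qquad\forall\,0\leq s\leq t.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cL_\kappa$ commutes with rotations, it is enough to prove the statement
for $F^\kappa$. Whenever $\theta^\kappa_t\in L^2_\omega H^1_x$, we have
$F^\kappa_t\in C^2_b$ and
\begin{equation}\label{eq:hessian}
D^2F^\kappa_t(z)
=-\EE\int_{\R^d}\nabla\theta^\kappa_t(x+z)\otimes\nabla\theta^\kappa_t(x)\dd x .
\end{equation}
So the regularity of $F^\kappa$ follows from that of $\theta^\kappa$. Now apply
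It\^o's formula to $\langle\theta^\kappa_t(\cdot+z),\theta^\kappa_t\rangle$ and
take expectations. By \eqref{eq:hessian}, the two drift terms contribute
$\nu\Delta F^\kappa_t(z)$, and the cross variation contributes
\[
(1-\kappa)\,\EE\int_{\R^d}\nabla\theta^\kappa_t(x+z)\cdot C(z)\nabla\theta^\kappa_t(x)\dd x
=-(1-\kappa)\,C(z):D^2F^\kappa_t(z).
\]
The sum is $\cL_\kappa F^\kappa_t(z)$.
\end{proof}

\subsection{Inversion of the radial operator}
For $\kappa\in[0,\frac12]$, $0<\rho\leq r$ and locally bounded $g$, set
\[
K_\kappa(r,\rho):=\frac1{b_\kappa(\rho)}
\exp\Big(-\int_\rho^rN_\kappa(u)\frac{\dd u}u\Big),\qquad
G_\kappa g(r):=\int_0^r\!\!\int_0^uK_\kappa(u,\rho)g(\rho)\dd\rho\dd u,
\]
and let $\xi_\kappa:=G_\kappa1$. The condition on $\beta$ enters the proof
through the inequality $q<1$ below, which makes these integrals converge
uniformly in $\kappa$.

\begin{lemma}\label{lem:kernel}
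There are $q\in(0,1)$ and $M,\lambda>0$ such that, uniformly in
$\kappa\in[0,\frac12]$ and $0<\rho\leq r$,
\begin{gather}
(\rho/r)^M\lesssim b_\kappa(r)K_\kappa(r,\rho)\lesssim(r/\rho)^q,\label{eq:K}\\
\xi_\kappa'(r)\geq\lambda r,\qquad
b_\kappa(r)\,\xi_\kappa'(r)^2\geq\lambda\,\xi_\kappa(r),\qquad
\xi_\kappa(r)\lesssim r^2(1\wedge r)^{-2\alpha}.\label{eq:xi}
\end{gather}
\end{lemma}

\begin{proof}
Both $(d-1)\beta$ and $d-1$ exceed $2\alpha-1$. Choose $q\in(0,1)$ so that they
both exceed $2\alpha-q$, and then $\ell>0$ so that $N_0\geq2\alpha-q$ on
$(0,\ell]$. The ratio $N_\kappa$ lies between $N_0$ and $d-1$. Hence
$N_\kappa\geq2\alpha-q$ on $(0,\ell]$, and by \eqref{eq:b} there is $M$ such
that $0\leq N_\kappa\leq M$ everywhere. Also
$b_\kappa(r)\asymp\kappa+(r\wedge\ell)^{2\alpha}$. With
$\Lambda:=(r\wedge\ell)/(\rho\wedge\ell)\in[1,r/\rho]$, we get
\[
(\rho/r)^M\leq\exp\Big(-\int_\rho^rN_\kappa(u)\frac{\dd u}u\Big)\leq\Lambda^{q-2\alpha},
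\qquad
1\lesssim\frac{b_\kappa(r)}{b_\kappa(\rho)}\lesssim\Lambda^{2\alpha}.
\]
Multiplying these gives \eqref{eq:K}. Integrating \eqref{eq:K} in $\rho$, and
then using the last bound once more, we find
\[
\xi_\kappa'(r)\asymp\frac r{b_\kappa(r)},\qquad
\xi_\kappa(r)\lesssim\frac1{b_\kappa(r)}\int_0^r\rho\,(r/\rho)^{2\alpha}\dd\rho
\lesssim\frac{r^2}{b_\kappa(r)} .
\]
This implies \eqref{eq:xi}, since
$(1\wedge r)^{2\alpha}\lesssim b_\kappa(r)\leq2\nu$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\kappa>0$. Every radial $U\in C^2(\R^d)$ with $U(0)=0$ satisfies
$U=G_\kappa\cL_\kappa U$. Moreover $\xi_\kappa\in C^2(\R^d)$ and
$\cL_\kappa\xi_\kappa=1$.
\end{lemma}

\begin{proof}
With $J(r):=\exp\int_1^rN_\kappa(u)\frac{\dd u}u$, for $r>0$ we have
\[
\cL_\kappa U=\frac{b_\kappa}J\,(JU')',\qquad
K_\kappa(r,\rho)=\frac{J(\rho)}{J(r)\,b_\kappa(\rho)} .
\]
Since $J\leq1$ on $(0,1]$ and $U'(0)=0$, the product $JU'$ tends to $0$ at the
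origin. Integrating twice gives the first claim. The same formulas show that
$\cL_\kappa\xi_\kappa=1$ for $r>0$. As $r\to0$ we have $b_\kappa\to\kappa\nu$
and $N_\kappa\to d-1$. So, by \eqref{eq:K} and dominated convergence,
\[
\frac{\xi_\kappa'(r)}r=\int_0^1K_\kappa(r,rv)\dd v
\longrightarrow\frac1{\kappa\nu}\int_0^1v^{d-1}\dd v .
\]
Thus $\xi'_\kappa(0)=0$, and
$\xi_\kappa''=1/b_\kappa-N_\kappa\xi_\kappa'/r$ has a finite limit at $0$.
\end{proof}

\section{Anomalous dissipation and Yaglom's law}\label{sec:diss}

In this section we express time integrals of the structure function through
$G_0$. Both \eqref{eq:yaglom} and \eqref{eq:sharp} are read off from the
resulting formula.

\subsection{An exact formula for the structure function}

\begin{prop}\label{prop:yaglom}
For all $\theta_0\in L^2_x$ and $0\leq s\leq t$,
\begin{equation}\label{eq:exact}
\int_s^tS_\tau\dd\tau=2\,G_0(f_s-f_t),
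\end{equation}
and the equality in \eqref{eq:yaglom} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:PDE}, the radial function
$U_\kappa:=2\int_s^t(f^\kappa_\tau(0)-f^\kappa_\tau)\dd\tau$ is $C^2$, vanishes
at $0$, and solves $\cL_\kappa U_\kappa=2(f^\kappa_s-f^\kappa_t)$.
Lemma~\ref{lem:inverse} gives $U_\kappa=2G_\kappa(f^\kappa_s-f^\kappa_t)$.
As $\kappa\to0$ we have $K_\kappa\to K_0$ pointwise. By \eqref{eq:K},
$K_\kappa(u,\rho)\lesssim(1\wedge u)^{-2\alpha}(u/\rho)^q$, which is integrable
over $\{0<\rho<u<r\}$. Dominated convergence yields \eqref{eq:exact}.

Let $U$ denote either side of \eqref{eq:exact}, and put $g:=f_s-f_t$. Since
$N_0(0^+)=(d-1)\beta$, for each $v\in(0,1)$ we have
$r^{2\alpha}K_0(r,rv)\to c^{-1}v^{(d-1)\beta-2\alpha}$ as $r\to0$. For $r\leq1$
this quantity is $\lesssim v^{-q}$. Therefore
\[
\frac{U'(r)}{r^{1-2\alpha}}=2\int_0^1r^{2\alpha}K_0(r,rv)\,g(rv)\dd v
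\longrightarrow\frac{2g(0)}{c\,\big((d-1)\beta+1-2\alpha\big)} .
\]
Integrating in $r$ gives $U(r)/r^{2-2\alpha}\to g(0)/\tilde c$, and
$g(0)=\EE\|\theta_s\|^2_{L^2_x}-\EE\|\theta_t\|^2_{L^2_x}$ by \eqref{eq:Sf}.
\end{proof}

\subsection{Strict decay of the mean energy and irregularity}

\begin{prop}\label{prop:strict}
If $\theta_0\neq0$ and $s<t$, then
$\EE\|\theta_t\|_{L^2_x}^2<\EE\|\theta_s\|_{L^2_x}^2$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:yaglom} the mean energy is non-increasing. Suppose that
it is constant on $[s,t]$. Then \eqref{eq:Sf} and \eqref{eq:exact} give
\[
\int_s^\tau S_{\tau'}\dd\tau'=G_0(S_\tau-S_s),\qquad\forall\,\tau\in[s,t].
\]
For $\psi\in C^\infty_c((s,t))$ define the bounded function
$V_\psi(r):=\int\psi(\tau)S_\tau(r)\dd\tau$. Multiplying the last identity by
$-\psi'(\tau)$ and integrating in $\tau$, we obtain $V_\psi=-G_0V_{\psi'}$.
Now $|G_0g(r)|\leq\xi_0(r)\sup_{[0,r]}|g|$, and $\xi_0$ is increasing. Iterating
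$n$ times and using \eqref{eq:xi},
\[
|V_\psi(r)|\leq\xi_0(r)^n\sup|V_{\psi^{(n)}}|=O\big(r^{2n(1-\alpha)}\big)
\qquad\text{as }r\to0.
\]
Take $n>1/(1-\alpha)$ and $\psi\geq0$, $\psi\not\equiv0$. Plancherel's identity
and Fatou's lemma give
\[
0=\lim_{r\to0}\frac{V_\psi(r)}{r^2}
\geq\frac1d\int\psi(\tau)\,\EE\int_{\R^d}|\zeta|^2|\hat\theta_\tau(\zeta)|^2\dd\zeta\dd\tau .
\]
Hence $\theta_\tau=0$ almost surely for some $\tau$. This is impossible, because
$\EE\theta_\tau=P_\tau\theta_0\neq0$ by \eqref{eq:chaos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assertions \eqref{eq:sharp} and \eqref{eq:yaglom}]
Propositions~\ref{prop:yaglom} and~\ref{prop:strict} together are
\eqref{eq:yaglom}. In particular $r^{2\alpha-2}\int_s^tS_\tau(r)\dd\tau$ has a
positive limit as $r\to0$, so it is not integrable against $\dd r/r$. By
\eqref{eq:gagliardo} with $\gamma=1-\alpha$, this is \eqref{eq:sharp}.
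\end{proof}

\section{Anomalous regularization}\label{sec:reg}

We first prove the endpoint estimate, and then deduce from it the Sobolev and
$L^\infty_x$ bounds.

\subsection{Proof of Theorem~\ref{thm:endpoint}}
By (T1), $S_t(r)$ depends continuously on $\theta_0\in L^2_x$. Since
\eqref{eq:endpoint} only gets weaker when $t_0$ is replaced by $0$, we may assume
by density that $\theta_0\in H^1_x$, and by linearity that
$\|\theta_0\|_{L^2_x}=1$.

Fix $\kappa\in(0,\frac12]$. Let $\cA:=\cL_{\kappa,x}+\cL_{\kappa,y}$ act on
functions of $(x,y)\in\R^{2d}$, and let $O:=\{|x|<|y|\}$. With $\lambda$ from
Lemma~\ref{lem:kernel}, define on $\overline O$
\[
u_t:=f^\kappa_t(x)-f^\kappa_t(y),\qquad
v_t:=4\big(1-e^{-\mu_tZ}\big),
\]
where
\[
Z:=\xi_\kappa(y)-\xi_\kappa(x)\geq0,\qquad\mu_t:=\frac1{\lambda(t+t_0)} .
\]
We claim that $u\leq v$.

\smallskip
\emph{Step 1: $v$ is a supersolution.}
By Lemma~\ref{lem:inverse}, $Z$ is $C^2$ and $\cA Z=1-1=0$. Put
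$\Gamma:=b_\kappa(\xi_\kappa')^2$. The chain rule and $\dot\mu=-\lambda\mu^2$
give
\[
(\partial_t-\cA)v=4\mu^2e^{-\mu Z}\big(\Gamma(x)+\Gamma(y)-\lambda Z\big).
\]
This is non-negative, because $\Gamma(y)\geq\lambda\xi_\kappa(y)\geq\lambda Z$
by \eqref{eq:xi}.

\smallskip
\emph{Step 2: $u\leq v$ on the parabolic boundary.}
On $\partial O$ we have $|x|=|y|$, so $u=v=0$. At time zero,
\eqref{eq:hessian} gives
$|(f_0^\kappa)''|\leq\|\nabla\theta_0\|_{L^2_x}^2=1/t_0$. Hence
$|(f_0^\kappa)'(r)|\leq r/t_0\leq\mu_0\,\xi_\kappa'(r)$ by \eqref{eq:xi}. Since
also $|f^\kappa_0|\leq1$,
\[
u_0\leq\min\{2,\mu_0Z\}\leq4\big(1-e^{-\mu_0Z}\big)=v_0 .
\]

\smallskip
\emph{Step 3: Comparison.}
By Lemma~\ref{lem:PDE}, the time averages
$u^h_t:=\frac1h\int_t^{t+h}u_s\dd s$ are bounded $C^{1,2}$ solutions of
$\partial_tu^h=\cA u^h$. For any $T>0$, they converge to $u$ uniformly on
$[0,T]\times\overline O$ as $h\to0$. Fix $B>\sup\cA(|x|^2+|y|^2)$ and $\eps>0$,
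and consider
\[
w:=u^h-v-\eps\big(|x|^2+|y|^2+Bt\big).
\]
This function tends to $-\infty$ at spatial infinity, so it attains its maximum
over $[0,T]\times\overline O$. At a maximum point in $(0,T]\times O$ we would
have $\partial_tw\geq0\geq\cA w$, whereas $(\partial_t-\cA)w<0$ by Step 1. The
maximum is therefore attained on the parabolic boundary, and Step 2 gives
$w\leq\sup_{[0,T]\times\overline O}|u^h-u|$. Letting $\eps,h\to0$ proves the
claim.

\smallskip
Now take $x=0$ and $|y|=r\leq1$. By \eqref{eq:xi}, uniformly in $\kappa$,
\[
f^\kappa_t(0)-f^\kappa_t(r)\leq4\mu_t\,\xi_\kappa(r)
\lesssim\frac{r^{2-2\alpha}}{t+t_0}.
\]
Letting $\kappa\to0$ gives \eqref{eq:endpoint} for $r\leq1$. For $r>1$ it
follows from \eqref{eq:Sf}.\qed

\begin{remark}[On the choice of the barrier]
The following picture motivates the proof and is not used in it. Run two
independent diffusions with generator $\cL_\kappa$ from $x$ and $y$ until their
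radii meet. In the coordinate $\xi_\kappa$ both have drift $1$, so the gap $Z$ is
a local martingale. Its quadratic variation grows at rate at least $2\lambda Z$.
Feller's diffusion, for which the rate is exactly $2\lambda Z$, is still alive
at time $t$ with probability $1-e^{-Z/(\lambda t)}$.
\end{remark}

\subsection{Sobolev regularity and integrability}

\begin{proof}[Proof of Theorem~\ref{thm:main}, bounds \eqref{eq:integrated}, \eqref{eq:fixed} and \eqref{eq:H1}]
Define $R\in(0,1]$ by $R^{2-2\alpha}=1\wedge(t+t_0)$. By \eqref{eq:endpoint} and
\eqref{eq:Sf},
$S_t(r)\lesssim\min\{1,(r/R)^{2-2\alpha}\}\|\theta_0\|_{L^2_x}^2$. Since
$0<\gamma<1-\alpha$, formula \eqref{eq:gagliardo} gives
\[
\EE\|\theta_t\|_{H^\gamma_x}^2\lesssim R^{-2\gamma}\|\theta_0\|_{L^2_x}^2
=\big(1\wedge(t+t_0)\big)^{-\frac\gamma{1-\alpha}}\|\theta_0\|_{L^2_x}^2 .
\]
Dropping $t_0$ gives \eqref{eq:fixed}. As $\frac\gamma{1-\alpha}<1$, integrating
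in time gives \eqref{eq:integrated}. For $\theta_0\in H^1_x\setminus\{0\}$,
dropping $t$ instead bounds the right-hand side by
$(1+t_0^{-1})\|\theta_0\|_{L^2_x}^2=\|\theta_0\|_{H^1_x}^2$, which is
\eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, bound \eqref{eq:Linfty}]
Take $\gamma=\frac{1-\alpha}2$ and $\chi:=\frac d{d-2\gamma}>1$, so that
$\sum_{n\geq0}\chi^{-n}=\frac{d}{1-\alpha}$. By \eqref{eq:fixed} and the Sobolev
embedding $H^\gamma_x\subset L^{2\chi}_x$, there is $A\geq1$ such that
\[
\EE\|T_h\varphi\|_{L^{2\chi}_x}^2\leq A(1\wedge h)^{-1/2}\|\varphi\|_{L^2_x}^2,
\qquad\forall\,h>0,\ \varphi\in L^2_x.
\]
Let $p\geq1$ and $\varphi\in L^2_x\cap L^{2p}_x$. We apply this bound to
$|\varphi|^p$. By (T3) and Jensen's inequality,
\begin{equation}\label{eq:step}
\EE\|T_h\varphi\|_{L^{2p\chi}_x}^2
\leq\Big(\EE\big\|T_h|\varphi|^p\big\|_{L^{2\chi}_x}^2\Big)^{1/p}
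\leq\big(A(1\wedge h)^{-1/2}\big)^{1/p}\|\varphi\|_{L^{2p}_x}^2 .
\end{equation}
Given $j\geq1$, split $[0,t]$ into consecutive intervals of lengths
$h_n\geq2^{-n-1}t$, for $n=0,\dots,j-1$. Using (T2), apply \eqref{eq:step} with
$p=\chi^n$ on the $n$-th interval. This gives, uniformly in $j$,
\[
\EE\|\theta_t\|_{L^{2\chi^j}_x}^2
\leq\prod_{n\geq0}\Big(A\,2^{\frac{n+1}2}(1\wedge t)^{-1/2}\Big)^{\chi^{-n}}
\|\theta_0\|_{L^2_x}^2
\lesssim(1\wedge t)^{-\frac d{2(1-\alpha)}}\|\theta_0\|_{L^2_x}^2 .
\]
Since $\|\varphi\|_{L^\infty_x}\leq\liminf_{p\to\infty}\|\varphi\|_{L^p_x}$ for
every measurable $\varphi$, Fatou's lemma concludes the proof.
\end{proof}

\appendix
\section{Short-distance behaviour of the Kraichnan covariance}\label{app}

The computation below is known \cite[Lemma 10.2]{LJR02}. We include it for
completeness.

\begin{lemma}
The covariance \eqref{eq:kraichnan} satisfies Assumption~\ref{ass} if and only
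if $\eta>1-\frac d{4\alpha^2}$. For $\eta=1$ one has
$\tilde c=c\,d\,(1-\alpha)$, which is the constant of \cite{DGP25}.
\end{lemma}

\begin{proof}
Isotropy and the integrability of $\hat C$ are clear from \eqref{eq:kraichnan}.
By scaling, dominated convergence and polar coordinates, as $r\to0$,
\[
\frac{Q(re_1)}{r^{2\alpha}}
=\int_{\R^d}\frac{(1-\cos\zeta_1)\,\Pi(\zeta/|\zeta|)}
{(|\zeta|^2+m^2r^2)^{\frac d2+\alpha}}\dd\zeta
\longrightarrow
\int_0^\infty\frac{1-\cos\rho}{\rho^{1+2\alpha}}\dd\rho
\int_{\mathbb S^{d-1}}|u_1|^{2\alpha}\,\Pi(u)\dd u .
\]
For a standard Gaussian vector $X$ we have
$\EE[|X_1|^{2\alpha}X_1^2]=(1+2\alpha)\,\EE[|X_1|^{2\alpha}X_2^2]$. So, by
homogeneity, the integrals of $u_1^2$, $u_2^2$ and $1$ against
$|u_1|^{2\alpha}\dd u$ are in the ratio $(1+2\alpha):1:(d+2\alpha)$. Since
$b_L(r)=Q^{11}(re_1)$ and $b_N(r)=Q^{22}(re_1)$, the limits in
Assumption~\ref{ass} exist, with $c>0$ and
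\[
(d-1)\beta=\frac{(d-1)a+(d-1+2\alpha)b}{(1+2\alpha)a+b},
\qquad\text{so that}\qquad
(d-1)\beta+1-2\alpha=\frac{d-4\alpha^2(1-\eta)}{1+2\alpha(1-\eta)} .
\]
Both claims follow.
\end{proof}

\begin{thebibliography}{GGM26}

\bibitem[AC09]{AC09}
B.~Andrews and J.~Clutterbuck.
Lipschitz bounds for solutions of quasilinear parabolic equations in one space
variable.
\emph{J. Differential Equations} 246 (2009). arXiv:1306.1278.

\bibitem[BP08]{BP08}
R.~F. Bass and E.~A. Perkins.
Degenerate stochastic differential equations arising from catalytic branching
networks.
\emph{Electron. J. Probab.} 13 (2008). arXiv:0801.3257.

\bibitem[CM23]{CM23}
M.~Coghi and M.~Maurelli.
Existence and uniqueness by Kraichnan noise for 2D Euler equations with
unbounded vorticity. arXiv preprint, 2023.

\bibitem[DGP25]{DGP25}
T.~D. Drivas, L.~Galeati and U.~Pappalettera.
Anomalous dissipation and regularization in isotropic Gaussian turbulence.
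arXiv:2509.10211, 2025.

\bibitem[GGM26]{GGM26}
L.~Galeati, F.~Grotto and M.~Maurelli.
Anomalous regularization in Kraichnan's passive scalar model.
\emph{Probab. Theory Related Fields} 196 (2026), 255--291.

\bibitem[GLP26]{GLP26}
L.~Galeati, E.~Luongo and U.~Pappalettera.
Anomalous properties of 2D active scalars perturbed by rough transport noise.
arXiv:2609.25897, 2026.

\bibitem[GV00]{GV00}
K.~Gaw\k{e}dzki and M.~Vergassola.
Phase transition in the passive scalar advection.
\emph{Physica D} 138 (2000), 63--90.

\bibitem[Kra68]{Kra68}
R.~H. Kraichnan.
Small-scale structure of a scalar field convected by turbulence.
\emph{Phys. Fluids} 11 (1968), 945--953.

\bibitem[Kru67]{Kru67}
S.~N. Kruzhkov.
Nonlinear parabolic equations with two independent variables.
\emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 329--346.

\bibitem[LJR02]{LJR02}
Y.~Le~Jan and O.~Raimond.
Integration of Brownian vector fields.
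\emph{Ann. Probab.} 30 (2002), 826--873.

\bibitem[LT26]{LT26}
D.~Luo and B.~Tang.
Anomalous regularity and scaling limit by rough transport noise for stochastic
2D fluid models on the torus. arXiv:2611.12003, 2026.

\bibitem[PP13]{PP13}
A.~Porretta and E.~Priola.
Global Lipschitz regularizing effects for linear and nonlinear parabolic
equations.
\emph{J. Math. Pures Appl.} 100 (2013). arXiv:1111.1748.

\bibitem[RL18]{RL18}
B.~L. Rozovsky and S.~V. Lototsky.
\emph{Stochastic Evolution Systems}, second edition.
Probability Theory and Stochastic Modelling 89, Springer, 2018.

\bibitem[Row25]{Row25}
K.~Rowan.
The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous
regularization. arXiv:2512.02853, 2025.

\end{thebibliography}

\end{document}
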